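\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amsthm,a4wide,enumerate}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cN{\mathcal{N}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Existence and global stability of Archimedean spiral waves
for a reaction-diffusion equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar reaction-diffusion equation with periodic nonlinearity, which models excitable media and spiral crystal growth, in the plane with finitely many obstacles or screw dislocations. For every excitable nonlinearity with nonzero mean and every nonzero total charge, we construct an Archimedean spiral wave and show that it is unique. It attracts all solutions with bounded initial data, exponentially fast on compact sets and with an asymptotic phase. No symmetry and no small parameter are assumed. For oscillatory nonlinearities the wave may or may not exist, and it has the same properties whenever it does. The convergence rests on a Liouville theorem, obtained by adapting the method of Forcadel, Imbert and Monneau for spirals moving by curvature.
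\end{abstract}

\paragraph{AMS Classification:} 35K57, 35B40, 35B53, 35B36, 35B10.

\paragraph{Keywords:} spiral waves, excitable media, phase-field model, wave trains, group velocity, sliding method, Liouville theorem, long time convergence.

\section{Introduction}

This paper deals with planar media whose state is an angle $\phi(t,x)\in\R/2\pi\Z$ evolving by
\begin{equation}\label{eq:phase}
\phi_t=\Delta\phi+f(\phi),
\end{equation}
where $f$ is $2\pi$-periodic. The medium is called \emph{excitable} if $f$ vanishes somewhere, and \emph{oscillatory} otherwise. For instance, $f(\phi)=a-\sin\phi$ is excitable for $0<a\le1$ and oscillatory for $a>1$. Spirals appear when $\phi$ winds around obstacles or point defects.

Writing $\phi=u-\Theta(x)$, where $\Theta$ carries the winding and $u$ is real valued, we are led to
\begin{equation}\label{eq:main}
u_t=\Delta u+F(x,u)\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega .
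\end{equation}
We use polar coordinates $(r,\theta)$ and make the following assumptions throughout.
\begin{enumerate}[({A}1)]
\item $\Omega\subset\R^2$ is a smooth connected open set. Its complement, which may be empty, is contained in an open ball $B_{R_0}$ with $R_0\ge1$.
\item $F$ is measurable in $x$, and is $C^2$ and $2\pi$-periodic in $u$. The functions $F,F_u,F_{uu}$ are bounded. For some $\ell\in\Z$, called the total charge,
\[F(x,u)=f(u-\ell\theta)\quad\text{for } r\ge R_0.\]
\item $f$ is smooth, $2\pi$-periodic and not constant, and its mean value $\bar f$ is positive.
\end{enumerate}
The case $\bar f<0$ reduces to this one by changing $u$ into $-u$.

These assumptions cover \eqref{eq:phase} with no-flux conditions on obstacles of any shape, with any winding numbers. Indeed, we may choose $\Theta$ smooth with $\partial_\nu\Theta=0$ and $\Theta=\ell\theta$ for large $r$, and then $F=f(u-\Theta)-\Delta\Theta$. They also cover the phase-field model of a crystal surface with screw dislocations at points $a_j$,
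\[u_t=\Delta u+f\Big(u-\sum_j n_j\arg(x-a_j)\Big)\quad\text{in }\R^2,\qquad \ell=\sum_j n_j .\]
Here one subtracts from $u$ a smooth bounded function equal to $\sum_j n_j\arg(x-a_j)-\ell\theta$ for large $r$.

\subsection{Main results}

Far from the origin, a spiral should look like a wave train $\phi=U(\omega t-kx_1)$, where
\begin{equation}\label{eq:train}
\omega U'=k^2U''+f(U),\qquad U(s+2\pi)=U(s)+2\pi .
\end{equation}
By Proposition~\ref{pro:disp} below, for each $k>0$ this problem has exactly one solution $(\omega(k),U_k)$ with $U_k(0)=0$. Moreover $\omega'>0$, and $\omega$ maps $(0,+\infty)$ onto $(\omega_0,\bar f)$, where
\[\omega_0=2\pi\Big(\int_0^{2\pi}\frac{d\phi}{|f(\phi)|}\Big)^{-1}.\]
Thus $\omega_0=0$ in the excitable case. In the oscillatory case, $\omega_0$ is the frequency of the ODE $\dot\phi=f(\phi)$.

\begin{defi}
A function $w$ \emph{has frequency} $\lambda>0$ if $w(t+2\pi/\lambda,x)=w(t,x)+2\pi$. An \emph{Archimedean wave} with wavenumber $k>0$ is a solution $\Phi$ of \eqref{eq:main} in $\R\times\Omega$ which has frequency $\lambda=\omega(k)$ and satisfies
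\[\Phi(t,x)=\lambda t-kr+o(r)\quad\text{as } r\to+\infty,\text{ uniformly in }(t,\theta).\]
\end{defi}

We begin with existence in excitable media.

\begin{theo}[Existence of a spiral wave]\label{th:exist}
If $\ell\ne0$ and $f$ vanishes somewhere, then \eqref{eq:main} has an Archimedean wave.
\end{theo}

The next three theorems hold for any $\ell$ and in both regimes. In all three, $\Phi$ is an Archimedean wave with wavenumber $k$ and frequency $\lambda$.

\begin{theo}[Uniqueness and shape]\label{th:shape}
Every Archimedean wave of \eqref{eq:main} is a time translate of $\Phi$. Furthermore:
\begin{enumerate}[\upshape i)]
\item $1/C\le\Phi_t\le C$ for some $C>0$.
\item There is a Lipschitz $2\pi$-periodic function $b$ such that, uniformly in $(t,\theta)$,
\begin{equation}\label{eq:asym}
\Phi-\ell\theta=U_k\Big(\lambda t-\ell\theta-kr-\frac{k}{\omega'(k)}\ln r-b(\theta)\Big)+o(1)\quad\text{as } r\to+\infty .
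\end{equation}
\item Assume that $\Omega$ is $\R^2$ or the exterior of a disk centred at $0$, and that $F=f(u-\ell\theta)$ in all of $\Omega$ with $\ell\neq0$. Then $b$ is constant and the wave rotates rigidly:
\[\Phi(t,r,\theta)=\lambda t+\Phi(0,r,\theta-\lambda t/\ell).\]
\item Let $\lambda_R$ be the growth rate $\lim_{t\to+\infty} u/t$ of the Neumann problem in $\Omega\cap B_R$. Then $\lambda\le\lambda_R\le\lambda+Ce^{-R/C}$ for large $R$.
\end{enumerate}
\end{theo}

We turn to the Cauchy problem. Its solutions are always taken with at most linear growth in $x$, locally uniformly in $t$.

\begin{theo}[Long time convergence]\label{th:conv}
Let $u$ solve \eqref{eq:main} with an initial datum $u_0\in C(\overline\Omega)$ such that
\begin{equation}\label{eq:data}
-M-k''r\le u_0\le M+k'r,\qquad\text{where } 0\le k'<k,\quad k''\ge0,\quad M\geq 0 .
\end{equation}
Then there are $\tau\in\R$ and $C,\mu,\gamma>0$ such that
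\[|u(t,x)-\Phi(t+\tau,x)|\le Ce^{\mu r-\gamma t}\quad\text{in }[0,+\infty)\times\Omega .\]
The rates $\mu,\gamma$ depend on $u_0$ only through $k'$ and $k''$.
\end{theo}

\begin{rem}\label{rem:sharp}
All bounded continuous data satisfy \eqref{eq:data}, although $u_0-\Phi(0,\cdot)$ is then unbounded. The threshold $k$ is sharp. If $u_0\ge k'r-M$ with $k'>k$, Lemma~\ref{lem:core}~ii) and the comparison principle give $\liminf_{t\to+\infty}u/t\ge\omega(k')>\lambda$. We do not treat the case $k'=k$.
\end{rem}

The step from bounds to convergence is provided by a classification of entire solutions.

\begin{theo}[Liouville result]\label{th:liou}
Let $u$ solve \eqref{eq:main} in $\R\times\Omega$. If $|u-\Phi|-\eps r$ is bounded from above for every $\eps>0$, then $u$ is a time translate of $\Phi$.
\end{theo}

The last result describes the cases which Theorem~\ref{th:exist} leaves out.

\begin{theo}[The general alternative]\label{th:alt}
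Exactly one of the following holds.
\begin{enumerate}[\upshape (a)]
\item Problem \eqref{eq:main} has an Archimedean wave.
\item Every solution with bounded initial datum satisfies $u(t,x)/t\to\omega_0$ locally uniformly.
\end{enumerate}
Both cases occur in oscillatory media with $\ell\ne0$. If $\min f=0$, then {\upshape(a)} holds for $F+\eps$ when $\eps>0$ is small. If $\min f>0$, $F=f(u-\ell\theta)$ and $\Omega=\{r>a\}$, then {\upshape(b)} holds when $a$ is large.
\end{theo}

\subsection{Review of the literature}

Equation \eqref{eq:phase} was proposed as a model of excitable and oscillatory media by Ermentrout and Rinzel \cite{ER}, who studied its one-dimensional waves. Related phase-field models describe spiral crystal growth \cite{KP,ON1}. The work closest to ours is that of Ogiwara and Nakamura \cite{ON1}. They prove existence, uniqueness and asymptotic stability of a rotating wave of $u_t=\Delta u+f(u-\ell\theta)$ in a bounded annulus. They consider general bounded domains in \cite{ON2}. In a bounded domain there is no far field, so the selection of a wavenumber and the influence of data at infinity do not arise. To our recollection, N.~Li has also announced an existence result for anchored spirals of \eqref{eq:phase}, based on a homotopy argument. We have not been able to consult it.

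In unbounded domains, spiral waves have been constructed for oscillatory systems in perturbative regimes \cite{Gr,KH,Sc}. Sandstede and Scheel \cite{SS} develop a general theory in which the existence of the spiral and spectral properties of its wave trains are hypotheses. For rigidly rotating spirals they obtain the logarithmic term which appears in \eqref{eq:asym}, and exponentially small effects of a distant boundary. Li and Scheel \cite{LS} point out that existence proofs for excitable media and nonlinear stability results for reaction-diffusion spirals are missing. Theorems~\ref{th:exist} and~\ref{th:conv} settle both questions for \eqref{eq:phase}. Our proofs use the comparison principle, and do not extend to systems such as that of FitzHugh and Nagumo.

More is known when the front is a curve with normal velocity $1+\kappa$. For bounded domains see \cite{GIK,MT}, and for existence and orbital stability outside a disk see \cite{LS}. Forcadel, Imbert and Monneau \cite{FIM} treat a curve attached to a point of the plane. They obtain convergence along subsequences of times, for data at bounded distance from the steady spiral which satisfy a gradient condition.

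Our strategy comes from \cite{FIM}. There, outward transport gives a comparison principle for entire solutions at large radii. This confines the contact points of the sliding method \cite{BN} to a bounded region, and a Liouville theorem follows. Equation \eqref{eq:main} has no transport term. The transport appears only after averaging over a period, as the group velocity $\omega'(k)$. We show that it is always positive and build it into sub- and supersolutions.

We borrow three other tools. Slowly modulated wave trains go back to Howard and Kopell \cite{HK}, and similar test functions are used in homogenization \cite{IM}. Barriers with a convergent time shift are due to Fife and McLeod \cite{FM}. The contraction argument of Section~\ref{s:conv} is modelled on the proof of Harris' theorem in \cite{HM}.

\subsection{Organization of the article}

Section~\ref{s:trains} studies wave trains and builds barriers from them. In Section~\ref{s:exist} we construct a wave, first in a bounded domain and then in $\Omega$. It comes with extra estimates and is called regular. For regular waves, we prove the expansion \eqref{eq:asym} in Section~\ref{s:asym}, the Liouville result in Section~\ref{s:liou} and the convergence in Section~\ref{s:conv}. Section~\ref{s:further} shows that every Archimedean wave is regular and completes the proofs. The appendix lists the classical facts that we use.

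\paragraph{Notation.} We set $\Omega_R=\Omega\cap B_R$, $e_r=x/r$ and $\cN[w]=w_t-\Delta w-F(x,w)$. The mean of a $2\pi$-periodic function is written $\langle\cdot\rangle$. Constants $C$ may change from line to line. If $w$ has frequency $\lambda$ and increases in $t$, then $w-\lambda t$ oscillates by at most $2\pi$ at each fixed $x$.

\section{Wave trains and barriers}\label{s:trains}

\subsection{The dispersion relation}

\begin{pro}[Wave trains]\label{pro:disp}
For each $k>0$, problem \eqref{eq:train} has a solution $(\omega(k),U_k)$, unique up to translation in $s$. With the normalization $U_k(0)=0$, it is smooth in $k$, and
\begin{equation}\label{eq:ric}
U_k'>0,\qquad |U_k(s)-s|\le2\pi,\qquad kU_k''\ge-\|f'\|_\infty^{1/2}\,U_k' .
\end{equation}
Moreover $\omega'>0$ and $\omega(0^+)=\omega_0$. As $k\to+\infty$, we have $\omega(k)\to\bar f$, $U_k'\to1$ and $U_k''\to0$ uniformly.
\end{pro}

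\begin{proof}
We treat existence, uniqueness and the dependence on $k$ in turn.

\paragraph{Step 1: existence.}
Given a continuous periodic $y$, put $\omega=\langle f(s+y)\rangle$. Let $\tilde y$ be the periodic solution with zero mean of
\[k^2\tilde y''-\omega\tilde y'=\omega-f(s+y).\]
Fourier series give $\|\tilde y\|_{H^2}\le Ck^{-2}$. By Schauder's theorem the map $y\mapsto\tilde y$ has a fixed point, and $U=s+y$ solves \eqref{eq:train}. The same bound and the equation give the limits as $k\to+\infty$.

\paragraph{Step 2: monotonicity and uniqueness.}
Let $(\omega,U)$ be any solution. Multiplying by $U'$ gives $\omega\langle U'^2\rangle=\bar f$, so $\omega>0$. Let $\tau_*\ge0$ be minimal such that $U(\cdot+\tau)\ge U$ for all $\tau\ge\tau_*$. If $\tau_*>0$, the graphs of $U(\cdot+\tau_*)$ and $U$ are tangent somewhere. They then coincide, which is impossible since $U$ is unbounded. Hence $U'\ge0$. At a zero of $U'$ we would have $U''=f(U)=0$, and $U$ would be constant. So $U'>0$.

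Given two solutions, translate $U_1$ until it touches $U_2$ from above. At the contact point the equations give $\omega_1\ge\omega_2$. By symmetry $\omega_1=\omega_2$, and the two tangent solutions coincide.

The periodic function $z=kU''/U'$ has zero mean and solves $kz'+z^2-\omega z/k=-f'(U)$. At its minimum we get $z^2\le\|f'\|_\infty$. This proves \eqref{eq:ric}.

\paragraph{Step 3: the group velocity.}
The operator $L=k^2\partial_s^2-\omega\partial_s+f'(U)$ on periodic functions annihilates $U'>0$. So $0$ is its principal eigenvalue, its kernel is $\R U'$, and the kernel of its adjoint is spanned by some $\zeta>0$. We normalize $m=\zeta U'$ by $\langle m\rangle=1$. Since $U'$ is not in the range of $L$, the implicit function theorem gives smoothness in $k$. Differentiating \eqref{eq:train} in $k$ and testing with $\zeta$, we get $\omega'=2k\langle\zeta U''\rangle$.

The equations for $U'$ and $\zeta$ show that
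\[J=k^2(\zeta'U'-\zeta U'')+\omega m\]
is constant. Taking the mean gives $J=\omega-k\omega'$. Dividing by $m$ gives
\[J/m=k^2\big(\ln(\zeta/U')\big)'+\omega,\]
whence $J\langle1/m\rangle=\omega$. Therefore
\[k\omega'=\omega\Big(1-\frac1{\langle1/m\rangle}\Big).\]
By Jensen's inequality this is positive unless $m\equiv1$. In that case $J=\omega$, so $\zeta/U'$ is constant too. Then $U'$ and $f$ are constant, contrary to (A3).

\paragraph{Step 4: the limit $k\to0$.}
Let $\lambda>\omega_0$. Choose $\eps>0$ such that $h=(f^2+\eps^2)^{1/2}$ satisfies $\langle1/h\rangle=1/\lambda$, and solve $\lambda P'=h(P)$. Then $P(s+2\pi)=P(s)+2\pi$, and $\lambda P'>k^2P''+f(P)$ for small $k$. Touching $U_k$ from above by a translate of $P$ gives $\omega(k)<\lambda$. So $\omega(0^+)\le\omega_0$.

The reverse inequality is clear if $\omega_0=0$. If $f>0$, we have $\langle f(U)/U'\rangle=\omega$ and $\langle U'/f(U)\rangle=1/\omega_0$. The Cauchy--Schwarz inequality then gives $\omega\ge\omega_0$.
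\end{proof}

\subsection{Modulated wave trains}

Given $\lambda>0$, functions $S(r)$ and $q(r)>0$, and a periodic function $\beta(\theta)$, we set for $r\ge R_0$
\begin{equation}\label{eq:mod}
w=\ell\theta+U_{q(r)}\big(\lambda t-\ell\theta-S(r)-\beta(\theta)\big),\qquad\kappa=S'.
\end{equation}
This function is single valued, increases in $t$ and has frequency $\lambda$. It differs from $\lambda t-S-\beta$ by at most $2\pi$. Using \eqref{eq:train}, we compute
\begin{equation}\label{eq:res}
\begin{split}
\cN[w]={}&\Big(\lambda-\omega(q)+\frac\kappa r+\frac{\beta''}{r^2}\Big)U_q'
+\Big(q^2-\kappa^2-\frac{(\ell+\beta')^2}{r^2}\Big)U_q''\\
&+O(|\kappa'|+|q'|+|q''|).
\end{split}
\end{equation}
The error is uniform as long as $\kappa,q,1/q,q'$ are bounded. We take $\beta=0$ until Section~\ref{s:asym}.

The profiles $U_k$ may degenerate as $k\to0$. The following lemma allows $\kappa$ to cross zero nevertheless.

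\begin{lem}[Choice of the profile]\label{lem:Q}
Let $k>0$ and $\lambda=\omega(k)$. There is a smooth $Q:\R\to(0,+\infty)$, with $Q(\kappa)=|\kappa|$ for $|\kappa|\ge k/2$, such that
\[E(s,\kappa):=\big(\lambda U_q'-\kappa^2U_q''-f(U_q)\big)(s),\qquad q=Q(\kappa),\]
is positive for $|\kappa|<k$. Moreover $E/(k-\kappa)$ has a positive lower bound when $\kappa\ne k$ stays in a compact subset of $(-k,+\infty)$.
\end{lem}

\begin{proof}
Choose $\eps\in(0,k/2)$ with $\omega(\eps)+\eps\|f'\|_\infty^{1/2}<\lambda$. Take $Q=|\kappa|$ for $|\kappa|\ge\eps$, and $|\kappa|\le Q\le\eps$ otherwise. We have
\[E=(\lambda-\omega(q))U_q'+(q^2-\kappa^2)U_q''.\]
For $|\kappa|\le\eps$ this is positive by \eqref{eq:ric}. For $|\kappa|\ge\eps$ it equals $(\omega(k)-\omega(|\kappa|))U_q'$, and we use $\omega'>0$.
\end{proof}

If $q=Q(\kappa)$, $\kappa$ is bounded and $|\kappa'|+|\kappa''|\le C/r$, then \eqref{eq:res} becomes
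\begin{equation}\label{eq:slow}
\cN[w]=E(\cdot,\kappa)+O(1/r).
\end{equation}
We say that $\kappa$ \emph{turns on $[\rho,2\rho]$} if $\kappa(r)=\kappa_0(r/\rho)$, where $\kappa_0$ is a fixed smooth monotone function whose derivative is supported in $(1,2)$. The error in \eqref{eq:slow} is then uniform in $\rho\ge1$.

\subsection{Global barriers}

\begin{lem}[Barriers across the core]\label{lem:core}
\leavevmode
\begin{enumerate}[\upshape i)]
\item There is a supersolution of \eqref{eq:main} with frequency $\overline\lambda<\bar f$ such that $w_r=0$ for large $r$.
\item Let $k>0$ and $0<\lambda_0<\omega(k)$. There are $\rho$ and $c$ such that, for every $\lambda\in(0,\lambda_0]$, some subsolution of \eqref{eq:main} with frequency $\lambda$ equals $\ell\theta+U_k(\lambda t-\ell\theta+kr+c)$ for $r\ge2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ solve $\Delta\Lambda=\|F\|_\infty+\bar f$ in $\Omega_{R_0+2}$, with $\partial_\nu\Lambda=0$ on $\partial\Omega$ and $\Lambda=0$ on $r=R_0+2$. For $0<\lambda<\bar f$, the function $\lambda t+\Lambda$ is a subsolution there, and $\lambda t-\Lambda$ is a supersolution.

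Take $K>\|\Lambda\|_\infty+2\pi$ so large that $KU_K'\ge\ell^2|U_K''|$, and set
\[w^\pm=\ell\theta+U_K\big(\lambda t-\ell\theta\mp K(r-R_0-1)\big).\]
By \eqref{eq:res}, in $\{r>R_0\}$ the function $w^+$ is a supersolution if $\lambda\ge\omega(K)$, and $w^-$ is a subsolution if $\lambda\le\omega(K)$.

For i), take $\lambda=\overline\lambda=\omega(K+1)$. We have $w^+>\lambda t-\Lambda$ at $r=R_0$, and the opposite strict inequality at $r=R_0+2$. So we obtain a supersolution by taking $\lambda t-\Lambda$ for $r\le R_0$, the minimum of the two functions for $R_0\le r\le R_0+2$, and $w^+$ beyond. We then modify $w^+$ by letting $\kappa$ turn from $K$ to $0$ on $[\rho,2\rho]$, with $q=Q(\kappa)$. For large $\rho$ it remains a supersolution, by \eqref{eq:slow} and Lemma~\ref{lem:Q}.

For ii), take also $K\ge k$, and join $\lambda t+\Lambda$ to $w^-$ by a maximum in the same way. Then let $\kappa$ turn from $-K$ to $-k$ on $[\rho,2\rho]$, with $q=|\kappa|$. For $r\ge\rho$ we have $\cN[w]\le(\lambda_0-\omega(k))U_q'+C/r$, which is negative if $\rho$ is large.
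\end{proof}

The topological charge is used in the next lemma. It lets a front with a rounded tip travel forever along a large circle.

\begin{lem}[A rotating subsolution]\label{lem:crest}
If $\ell\ne0$, there is a subsolution of \eqref{eq:main} with a frequency $\underline\lambda>0$ such that $w_r<0$ for large $r$.
\end{lem}

\begin{proof}
We build the tip in the plane, wrap it around a circle, and extend it on both sides.

\paragraph{Step 1: a stationary tip.}
Let $\phi_0$ maximize the periodic function $\int_0^\phi(f-\bar f)$. Then $f(\phi_0)=\bar f$, and $\int_\phi^{\phi_0}f\ge\bar f(\phi_0-\phi)$ for $\phi\le\phi_0$. Let $g$ solve
\[g''+f(g)=\bar f/2\quad\text{on }[0,+\infty),\qquad g(0)=\phi_0,\quad g'(0)=0.\]
We have $g''(0)<0$, and $g'^2\ge\bar f(\phi_0-g)$ as long as $g\le\phi_0$. So $g$ decreases to $-\infty$. Extend $g$ by $\phi_0$ on $(-\infty,0]$. Define $0<L_1<L_2$ by $g(L_1)=\phi_0-11\pi$ and $g(L_2)=\phi_0-14\pi$. For $L_0>0$ and $z^+=\max(z,0)$, set
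\[d(y,z)=\sqrt{y^2+(z^+)^2},\qquad V(y,z)=g(d(y,z)-L_0).\]
In $\{d\le L_0+L_2\}$ the function $V$ is $C^1$ with bounded first and second derivatives. Since $0\le\Delta d\le1/d$, we can fix $L_0$ so large that
\[V_{yy}+V_{zz}+f(V)\ge\bar f/4\quad\text{a.e. in }\{d\le L_0+L_2\}.\]

\paragraph{Step 2: a subsolution in an annulus.}
Put $L=L_0+L_1$. For large $\rho$, let $\lambda=\rho^{-2}$. In the annulus $|r-\rho|\le L$ we set
\[y=r-\rho,\qquad s=\lambda t-\ell\theta,\qquad z_j=\frac\rho{|\ell|}(2\pi j-s),\qquad \phi_j=2\pi j+V(y,z_j).\]
Call $j\in\Z$ admissible at a point if $d(y,z_j)\le L_0+L_2$ there. At such points
\[\partial_t\phi_j-\Delta\phi_j-f(\phi_j)\le-\bar f/4+C/\rho<0 .\]
Define $w^0=\ell\theta+\max\{\phi_j:\ j\text{ admissible}\}$. It is single valued and has frequency $\lambda$.

The index $j_0=\lfloor s/2\pi\rfloor$ is admissible, and
\[\phi_{j_0}=2\pi j_0+g(|y|-L_0)\ge2\pi j_0+\phi_0-11\pi.\]
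For large $\rho$, all admissible indices satisfy $j\le j_0+1$. An index with $d(y,z_j)=L_0+L_2$ therefore has $\phi_j\le2\pi j_0+\phi_0-12\pi$, and does not achieve the maximum. So $w^0$ is locally a maximum of finitely many subsolutions. We also see that
\[|w^0-\lambda t-g(|y|-L_0)|\le2\pi .\]
Hence $w^0-\lambda t\ge\phi_0-2\pi$ at $r=\rho$, and $w^0-\lambda t\le\phi_0-9\pi$ at $r=\rho\pm L$.

\paragraph{Step 3: extension to $\Omega$.}
Let $k=\pi/L$ and $\lambda_0=\omega(k)/2$; they do not depend on $\rho$. Let $w^{\rm in}$ be given by Lemma~\ref{lem:core}~ii), and let
\[w^{\rm out}=\ell\theta+U_k(\lambda t-\ell\theta-kr).\]
For large $\rho$ we have $\lambda\le\lambda_0$, and $w^{\rm out}$ is a subsolution in $\{r\ge\rho\}$ by \eqref{eq:res}. After time translations, both functions are within $2\pi$ of
\[\lambda t+\phi_0-5\pi-k|r-\rho|,\]
the first on $[\rho-L,\rho]$ and the second on $[\rho,\rho+L]$. So they lie strictly below $w^0$ at $r=\rho$, and strictly above it at $r=\rho-L$ and $r=\rho+L$ respectively. On the four regions separated by these three circles we take $w^{\rm in}$, $\max(w^{\rm in},w^0)$, $\max(w^0,w^{\rm out})$ and $w^{\rm out}$. This is the required subsolution.
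\end{proof}

\section{Existence of a spiral wave}\label{s:exist}

For an Archimedean wave $\Phi$, we define a multivalued phase $\psi$ in $\{r>R_0\}$ by
\[\Phi=\ell\theta+U_k(\psi).\]
We call $\Phi$ \emph{regular} if
\begin{equation}\label{eq:reg1}
1/C\le\Phi_t\le C\ \text{ in }\R\times\Omega,\qquad|\psi_\theta|\le C\ \text{ for } r\ge R_0+1,
\end{equation}
and if, uniformly in $(t,\theta)$,
\begin{equation}\label{eq:reg2}
|\psi_t-\lambda|+|\nabla\psi+ke_r|+|D^2_{t,x}\psi|\to0\quad\text{as } r\to+\infty .
\end{equation}
Our goal is to obtain a regular wave as a limit of solutions in bounded domains.

\subsection{Periodic solutions in a bounded domain}

The following lemma is of a known type \cite{GIK,ON1,ON2}. We include a proof for our setting.

\begin{lem}[The truncated problem]\label{lem:bounded}
Let $R>R_0$, and let $u$ solve the Neumann problem in $\Omega_R$ with $u(0,\cdot)=0$. There is $\lambda_R\in\R$ such that $|u-\lambda_Rt|\le C$, where $C$ depends only on $\Omega_R$ and $\|F\|_\infty$. If $\lambda_R>0$, there is a solution $\Phi_R$ with frequency $\lambda_R$ and $\partial_t\Phi_R>0$ in $\R\times\overline{\Omega_R}$.
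\end{lem}

\begin{proof}
Duhamel's formula and the spectral gap of the Neumann Laplacian give $\operatorname{osc}u(t,\cdot)\le C$. By comparison and the periodicity of $F$, the function $a(t)=u(t,x_0)$ satisfies
\[|a(t+s)-a(t)-a(s)|\le C+2\pi .\]
The first claim follows by subadditivity.

Assume that $\lambda_R>0$. A subsequential limit $v$ of $u(\cdot+2\pi n/\lambda_R,\cdot)-2\pi n$ is an entire solution for which $v-\lambda_Rt$ and $v_t$ are bounded. Let $T$ be the smallest real number such that $v(\cdot+T,\cdot)\ge v+2\pi$. The difference of the two sides has infimum zero. Translate $v$ in time along a minimizing sequence, subtract multiples of $2\pi$, and pass to a limit $\Phi_R$. The strong maximum principle gives $\Phi_R(\cdot+T,\cdot)=\Phi_R+2\pi$. Hence $T=2\pi/\lambda_R$.

Let $\tau_*\ge0$ be minimal such that $\Phi_R(\cdot+\tau,\cdot)\ge\Phi_R$ for all $\tau\ge\tau_*$. If $\tau_*>0$, there is a contact point for $\tau=\tau_*$. Then $\Phi_R$ is $\tau_*$-periodic, although it is unbounded. So $\partial_t\Phi_R\ge0$, and the inequality is strict by the strong maximum principle.
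\end{proof}

Comparison with the barriers of Lemmas~\ref{lem:core}~i) and~\ref{lem:crest} gives, for all large $R$,
\begin{equation}\label{eq:lamR}
\lambda_R\le\overline\lambda<\bar f,\qquad\text{and}\qquad\lambda_R\ge\underline\lambda>0\quad\text{if }\ell\ne0 .
\end{equation}

\begin{lem}[Comparison in an annulus]\label{lem:ann}
Let $w^-$ and $w^+$ be a smooth subsolution and a smooth supersolution in $\R\times\{\rho\le r\le R\}$, where $\rho>R_0$. Assume that they are strictly increasing in $t$ and have the same frequency. If $w^-\le w^+$ at $r=\rho$ and $w^-_r\le0\le w^+_r$ at $r=R$, then $w^-\le w^+$.
\end{lem}

\begin{proof}
Let $\tau\ge0$ be minimal such that $w^+(\cdot+\tau,\cdot)\ge w^-$. If $\tau>0$, there is a contact point, while the inequality is strict at $r=\rho$. This contradicts the strong maximum principle or the Hopf lemma.
\end{proof}

\subsection{Passage to the unbounded domain}

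We allow a perturbation of $F$ in the core, which will be useful in Section~\ref{s:further}.

\begin{pro}[Construction of a regular wave]\label{pro:limit}
Let $R_n\to+\infty$ and $\eta_n\to\eta\in\R$. Let $\lambda_n$ be the growth rate in $\Omega_{R_n}$ for the nonlinearity $F+\eta_n1_{B_{R_0}}$. If $\lambda_n\to\lambda=\omega(k)$ for some $k>0$, then \eqref{eq:main} with the nonlinearity $F+\eta1_{B_{R_0}}$ has a regular wave of frequency $\lambda$.
\end{pro}

\begin{proof}
Let $\Phi_n$ be given by Lemma~\ref{lem:bounded}. We use the functions \eqref{eq:mod} with frequency $\lambda_n$ and $q=Q(\kappa)$. Replacing $\lambda$ by $\lambda_n$ only adds $O(|\lambda_n-\lambda|)$ to \eqref{eq:slow}.

\paragraph{Step 1: compactness.}
The function \eqref{eq:mod} with $S=0$ is a supersolution for $r\ge\rho_0$, for some $\rho_0>R_0$ and all large $n$. Translate $\Phi_n$ in time so that the maximum of $\Phi_n-\lambda_nt$ on $\{r=\rho_0\}$ is zero. Lemma~\ref{lem:ann} gives $\Phi_n-\lambda_nt\le4\pi$ for $r\ge\rho_0$.

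The time average $h_n(x)$ of $\Phi_n-\lambda_nt$ is within $2\pi$ of this function. It satisfies $|\Delta h_n|\le C$ and the Neumann condition. The maximum principle in $\Omega_{\rho_0}$ shows that $h_n\le C$ in all of $\Omega_{R_n}$. Since $h_n\ge-2\pi$ at some point of $\{r=\rho_0\}$, Harnack's inequality bounds $h_n$ on bounded sets.

By parabolic estimates, a subsequence of $\Phi_n$ converges in $C^1_{\rm loc}$ to a solution $\Phi$ with frequency $\lambda$. The strong maximum principle gives $\Phi_t>0$ in $\R\times\overline\Omega$.

\paragraph{Step 2: the angular derivative.}
In $\{\rho_0\le r\le R_n\}$, the time periodic functions $\partial_\theta\Phi_n-\ell$ and $\partial_t\Phi_n$ solve the same linear equation, with a Neumann condition at $r=R_n$. Their quotient therefore attains its extrema at $r=\rho_0$. By Step~1 it is bounded there independently of $n$. Thus
\begin{equation}\label{eq:ang}
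|\partial_\theta\Phi_n-\ell|\le C\,\partial_t\Phi_n\quad\text{for }\rho_0\le r\le R_n .
\end{equation}
So $\Phi_n-\ell\theta$ does not decrease when $(t,\theta)$ is replaced by $(t+C|\alpha|,\theta+\alpha)$. It follows that the oscillation of $\Phi_n-\lambda_nt$ in $(t,\theta)$ is bounded independently of $n$ and of $r\in[\rho_0,R_n]$.

\paragraph{Step 3: the mean slope.}
Let $0<\eps<k$. By \eqref{eq:slow} there is $\rho_\eps\ge\rho_0$ such that, for large $n$, two barriers are available in $\{\rho_\eps\le r\le R_n\}$. The choice $\kappa=k+\eps$ gives a subsolution with $w_r<0$. Letting $\kappa$ turn from $k-\eps$ to $0$ on $[R_n/2,R_n]$ gives a supersolution with $w_r=0$ at $r=R_n$.

Fix $\rho\ge\rho_\eps$. By Step~2 we can add multiples of $2\pi$ to these barriers so that they enclose $\Phi_n$ at $r=\rho$, at a bounded distance. We apply Lemma~\ref{lem:ann} and let $n\to+\infty$. This gives
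\begin{equation}\label{eq:slope}
|\Phi(t,r,\theta)-\Phi(t,\rho,\theta)+k(r-\rho)|\le\eps(r-\rho)+C\quad\text{for } r\ge\rho\ge\rho_\eps,
\end{equation}
with $C$ independent of $\eps$ and $\rho$. In particular $\Phi$ is an Archimedean wave.

\paragraph{Step 4: the far field.}
Take any sequence $(t_j,r_j,\theta_j)$ with $r_j\to+\infty$. Identifying $\R^2$ with $\mathbb C$, consider
\[(t,y)\mapsto(\Phi-\ell\theta)\big(t_j+t,\,e^{i\theta_j}(r_j+y)\big).\]
Modulo $2\pi$, these functions are locally bounded by Steps~2 and~3. A subsequence converges in $C^\infty_{\rm loc}$ to a real valued entire solution $\phi$ of \eqref{eq:phase} with frequency $\lambda$. By \eqref{eq:ang}, $\phi$ does not depend on $y_2$. By \eqref{eq:slope}, where $\eps$ is arbitrary, $\phi-\lambda t+ky_1$ is bounded. Hence $\phi_t$ is bounded too.

Fix $h\in\R$, and let $\tau$ be the smallest real number such that $\phi(t+\tau,y_1+h)\ge\phi(t,y_1)$ everywhere. The difference has infimum zero. By the strong maximum principle, some limit of translates of $\phi$ modulo $2\pi$ is invariant under the shift $(\tau,h)$. This limit is at bounded distance from $\lambda t-ky_1$, so $\tau=kh/\lambda$.

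As $h$ has either sign, $\phi$ is a function of $\lambda t-ky_1$. By Proposition~\ref{pro:disp}, that function is a translate of $U_k$. This proves \eqref{eq:reg2}. Finally, \eqref{eq:reg1} follows from \eqref{eq:reg2}, \eqref{eq:ang}, and the positivity and periodicity of $\Phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Here $\omega_0=0$. By \eqref{eq:lamR}, some sequence $\lambda_{R_n}$ with $R_n\to+\infty$ converges to a point of $(0,\bar f)$, which is the range of $\omega$. We apply Proposition~\ref{pro:limit} with $\eta_n=0$.
\end{proof}

\section{Asymptotics of the spiral wave}\label{s:asym}

In Sections~\ref{s:asym}--\ref{s:conv}, $\Phi$ is a regular wave. We first prove a comparison principle near infinity, and then deduce \eqref{eq:asym}.

\subsection{A comparison principle for large radii}

We deform $\Phi$ by a time shift $\sigma(t,r)$. This changes the local wavenumber into $k-\lambda\sigma_r$, and we adjust the profile accordingly. For $r\ge R_0+1$, set
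\[W[\sigma](t,x)=\ell\theta+U_{Q(k-\lambda\sigma_r)}\big(\psi(t+\sigma,x)\big).\]
Where $\sigma_r=0$, this equals $\Phi(t+\sigma,x)$. If $\sigma_r=0$ for $r\le R_0+1$, we use the latter formula to define $W[\sigma]$ in all of $\Omega$. The Neumann condition then holds.

\begin{lem}[Outward transport]\label{lem:W}
Let $I\subset(-\infty,2k/\lambda)$ be a compact interval containing $0$. There are $C$ and $R_1\ge R_0+2$ such that, for every smooth $\sigma$ with $\sigma_r\in I$, the function $W=W[\sigma]$ satisfies
\begin{gather}
\Phi(t+\sigma-C|\sigma_r|,x)\le W\le\Phi(t+\sigma+C|\sigma_r|,x),\label{eq:W1}\\
|\cN[W]-A\sigma_t-B\sigma_r|\le C\big(|\sigma_{rr}|+\sigma_{rr}^2+|\sigma_{rt}|+|\sigma_{rrr}|\big).\label{eq:W2}
\end{gather}
Here $A$ and $B$ are functions with $1/C\le A\le C$ and $|B|\le C$ everywhere, and $B\ge1/C$ for $r\ge R_1$.
\end{lem}

\begin{proof}
Since $Q(k)=k$, we have $|W-\Phi(t+\sigma,x)|\le C|\sigma_r|$. So \eqref{eq:W1} follows from \eqref{eq:reg1}. For $r\le R_0+1$ we simply have $\cN[W]=\Phi_t\sigma_t$.

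Let $r\ge R_0+1$. Up to terms bounded by the right side of \eqref{eq:W2}, the chain rule gives
\[\cN[W]=U'\psi_t\,\sigma_t+G(t+\sigma,x,\sigma_r),\]
where
\[G(t,x,p)=U'\Big(\psi_t-\Delta\psi-2p\psi_{tr}-p^2\psi_{tt}-\frac pr\psi_t\Big)-U''|\nabla\psi+p\psi_te_r|^2-f(U).\]
Here $U=U_{Q(k-\lambda p)}$ and its derivatives are evaluated at $\psi$. We have $G=0$ for $p=0$, because $\Phi$ is a solution. We take $A=U'\psi_t$ and $B=G/p$, extended by continuity to $p=0$. Both are bounded, and $A\geq1/C$.

By \eqref{eq:reg2}, the function $p\mapsto G(t,x,p)-E(\psi,k-\lambda p)$ tends to zero in $C^1(I)$ as $r\to+\infty$, uniformly in $(t,\theta)$. It vanishes at $p=0$. Hence $B=E(\psi,k-\lambda p)/p+o(1)$, and Lemma~\ref{lem:Q} gives the lower bound on $B$.
\end{proof}

\begin{pro}[Comparison principle for large radii]\label{pro:ext}
There is $R_2>R_0$ such that the following holds for $\rho\ge R_2$. Let $v$ be a classical subsolution in $\R\times\{r\ge\rho\}$ such that $v-\Phi-\eps r$ is bounded from above for every $\eps>0$. If $v\le\Phi$ for $r=\rho$, then $v\le\Phi$ for $r\ge\rho$.

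The symmetric statement holds for supersolutions. In both statements $\Phi$ may be replaced by any of its time translates.
\end{pro}

\begin{proof}
Let $R_2$ be the radius given by Lemma~\ref{lem:W} for $I=[-k/\lambda,k/\lambda]$. For $0<p\le k/\lambda$ and $\tau\ge Cp$, put
\[\sigma=\tau+p(r-\rho)+\eps\sqrt{1+t^2},\qquad W_\tau=W[\sigma].\]
If $0<\eps<p/C^2$, then $\cN[W_\tau]>0$ by \eqref{eq:W2}. By \eqref{eq:W1}, we have $W_\tau>v$ at $r=\rho$. Moreover $W_\tau\ge\Phi+\lambda\sigma-C'$, so that $W_\tau-v\to+\infty$ as $\tau+|t|+r\to+\infty$.

We decrease $\tau$ from $+\infty$ to $Cp$. A first contact between $W_\tau$ and $v$ would occur at an interior point, where it would give $\cN[W_\tau]\le\cN[v]\le0$. So there is no contact, and $v\le W_{Cp}$. We let $\eps\to0$ and then $p\to0$. For supersolutions we use $W[-\sigma]$.
\end{proof}

\subsection{The logarithmic correction}

\begin{pro}[Expansion at infinity]\label{pro:asym}
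A regular wave satisfies \eqref{eq:asym} for some Lipschitz function $b$.
\end{pro}

\begin{proof}
Let $\Gamma=k/\omega'(k)$ and
\[e(t,r,\theta)=\lambda t-\ell\theta-kr-\Gamma\ln r-\psi .\]
This function is single valued and periodic in $t$. By regularity, $|e_\theta|\le C$, and $e_t\to0$ as $r\to+\infty$. We must show that $e$ converges uniformly to a function of $\theta$, which is then Lipschitz.

Fix $\eps\in(0,1)$. For every large $\rho$, mollifying $e(0,\rho,\cdot)$ gives a periodic function $\beta$ such that
\[|e(t,\rho,\theta)-\beta(\theta)|\le\eps,\qquad|\beta'|+|\beta''|\le C_\eps,\]
with $C_\eps$ independent of $\rho$. Let $w^\pm$ be given by \eqref{eq:mod} with this $\beta$ and
\[S=kr+\Gamma\ln r\pm\frac Hr,\qquad q=\kappa=k+\frac\Gamma r\mp\frac H{r^2}.\]
For large $r\ge H$ we have $|\kappa'|+|\kappa''|\le Cr^{-2}$. By the choice of $\Gamma$,
\[\lambda-\omega(\kappa)+\frac\kappa r=\pm\frac{\omega'(k)H}{r^2}+O(r^{-2}).\]
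The constants in these two estimates do not depend on $H$. By \eqref{eq:res} we can thus fix $H$, depending on $\eps$ but not on $\rho$, such that $\cN[w^-]\le0\le\cN[w^+]$ for $r\ge\rho$, when $\rho$ is large.

For large $\rho$ we also have $|w^\pm-\Phi|\le C\eps$ at $r=\rho$. Moreover $w^\pm-\Phi=o(r)$. Proposition~\ref{pro:ext} and \eqref{eq:reg1} give
\[w^-\le\Phi(\cdot+C\eps,\cdot),\qquad w^+\ge\Phi(\cdot-C\eps,\cdot)\quad\text{for } r\ge\rho .\]
Hence $|e-\beta|\le C\eps$ for all $r\ge\rho$, with $C$ independent of $\eps$. The Cauchy criterion concludes the proof.
\end{proof}

\section{A Liouville result}\label{s:liou}

We now prove Theorem~\ref{th:liou} for a regular wave. The \emph{lag} $\xi(t,x)$ of a solution $u$ is defined by
\[u(t,x)=\Phi(t+\xi(t,x),x).\]
It satisfies $|\lambda\xi-(u-\Phi)|\le2\pi$. We first show that the values of the lag far away have little effect near the core.

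\begin{lem}[Trapping]\label{lem:trap}
Let $p_-<0<p_+<2k/\lambda$. There are $\mu,c>0$ and $C_1\ge1$ with the following property, where $Z(y)=\mu^{-1}\ln(1+y)$. Let $u$ be a solution for $t\ge t_0$, and let $\tau\in\R$ and $y>0$. If $\xi(t_0,\cdot)\le\tau+p_+Z(ye^{\mu r})$, then
\[\xi(t_0+t,\cdot)\le\tau+C_1y+p_+Z\big(C_1ye^{\mu(r-ct)}\big)\quad\text{for } t\ge0 .\]
If $\xi(t_0,\cdot)\ge\tau+p_-Z(ye^{\mu r})$, then
\[\xi(t_0+t,\cdot)\ge\tau-C_1y+p_-Z\big(C_1ye^{\mu(r-ct)}\big)\quad\text{for } t\ge0 .\]
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:W} with $I=[p_-,p_+]$. Its constants are the same for all time translates of $\Phi$, so we may take $t_0=0$. Let $\varrho(r)$ be smooth with $0\le\varrho'\le1$, constant on $[0,R_0+1]$, and equal to $r$ for $r\ge R_0+2$. Then $r\le\varrho\le r+R_0+2$. Set
\[Y=2ye^{\mu(\varrho-ct)},\qquad\chi=\frac Y{1+Y},\qquad\sigma=\tau+C_0y(1-e^{-\mu ct})+p_+Z(Y).\]
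Then $\sigma_r=p_+\varrho'\chi\in I$ and $\sigma_t=C_0\mu c\,ye^{-\mu ct}-p_+c\chi$.

For $r\ge R_1$ and $\mu,c\le1$, the right side of \eqref{eq:W2} is at most $C\mu\chi$. Hence
\[\cN[W[\sigma]]\ge\chi\,(p_+/C-Cc-C\mu)\ge0\]
if $\mu$ and $c$ are small. For $r\le R_1$ we have $\chi\le Cye^{-\mu ct}$, and so
\[\cN[W[\sigma]]\ge(C_0\mu c/C-C)\,ye^{-\mu ct}\ge0\]
if $C_0$ is large. Thus $W[\sigma]$ is a supersolution.

Both $Z(2Y)-Z(Y)$ and $Z(Y)-Z(Y/2)$ are at least $\chi/(2\mu)$. For small $\mu$, the shifts in \eqref{eq:W1} therefore satisfy
\[\tau+p_+Z(Y/2)\le\sigma\pm C|\sigma_r|\le\tau+C_0y+p_+Z(2Y).\]
The left inequality gives $u\le W[\sigma]$ at $t=0$, and hence for $t\ge0$. The right inequality gives the first claim. The second follows in the same way, with $(p_+,C_0)$ replaced by $(p_-,-C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liou} for a regular wave]
We slide $\Phi$ in time against $u$ from both sides.

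\paragraph{Step 1: reduction to a bounded region.}
Let $\tau^-$ and $\tau^+$ be the infimum and the supremum of $\xi$ over $\R\times\overline{\Omega_{R_2}}$. They are finite. By Proposition~\ref{pro:ext},
\[\tau^-\le\xi\le\tau^+\quad\text{in all of }\R\times\Omega .\]

\paragraph{Step 2: contact.}
Take $(t_n,x_n)\in\R\times\overline{\Omega_{R_2}}$ with $\xi(t_n,x_n)\to\tau^+$. Translate $u$ and $\Phi(\cdot+\tau^+,\cdot)$ in time by $t_n$, and subtract from both a suitable multiple of $2\pi$. Along a subsequence they converge to two ordered solutions which touch at time $0$. These limits coincide by the strong maximum principle. So $\xi(t_n,\cdot)\to\tau^+$ locally uniformly.

\paragraph{Step 3: conclusion.}
Fix $p_\pm$ as in Lemma~\ref{lem:trap}, and let $y>0$. Since $\xi$ is bounded, Step~2 gives
\[\xi(t_n,\cdot)\ge\tau^+-y+p_-Z(ye^{\mu r})\]
for some $n$. By Lemma~\ref{lem:trap}, $\liminf_{t\to+\infty}\xi(t,x)\ge\tau^+-(1+C_1)y$. As $y$ is arbitrary, $\xi(t,x)\to\tau^+$ as $t\to+\infty$. The same argument from below gives $\xi(t,x)\to\tau^-$. Hence $\tau^-=\tau^+$, and $\xi$ is constant.
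\end{proof}

\section{Long time convergence}\label{s:conv}

The Liouville result brings a solution close to a translate of $\Phi$ at some large time. From that time on we use a quantitative form of the sliding argument, in which Harnack's inequality replaces the strong maximum principle.

We keep the notation of Lemma~\ref{lem:trap}. For a parameter $\beta\in(0,1/2]$, let $P(t,\tau,\delta)$ be the statement
\[-\delta+p_-Z(\beta\delta e^{\mu r})\le\xi(t,\cdot)-\tau\le\delta+p_+Z(\beta\delta e^{\mu r})\quad\text{in }\Omega .\]

\begin{pro}[Contraction]\label{pro:contr}
There are $T$ and $\beta$, independent of the solution, such that the following holds for $0<\delta\le1$. If $P(t_0,\tau,\delta)$ is true, then $P(t_0+T,\tau',(1-\beta)\delta)$ is true for some $\tau'$ with $|\tau'-\tau|=(C_1+1)\beta\delta$.
\end{pro}

We first derive the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{th:conv} for a regular wave]
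Choose $p_-=-(k''+1)/\lambda$ and $(k+k')/\lambda<p_+<2k/\lambda$. By \eqref{eq:data}, we have $-C+p_-r\le\xi(0,\cdot)\le C+p_+r$. Since $Z(e^{\mu r})\ge r$, Lemma~\ref{lem:trap} gives
\begin{equation}\label{eq:first}
-C+p_-Z\big(C_1e^{\mu(r-ct)}\big)\le\xi\le C+p_+Z\big(C_1e^{\mu(r-ct)}\big).
\end{equation}
Let $t_n=2\pi n/\lambda$. By \eqref{eq:first}, a subsequence of $u(\cdot+t_n,\cdot)-2\pi n$ converges to an entire solution with bounded lag. By Theorem~\ref{th:liou}, $\xi(t_n,\cdot)$ converges locally uniformly to a constant $\tau_0$ along this subsequence.

For large $n$, the function
\[r\mapsto Z(\beta e^{\mu r})-Z\big(C_1e^{\mu(r-ct_n)}\big)\]
is increasing. It exceeds any given constant at $r=\rho$ if we take first $\rho$ and then $n$ large. So $P(t_n,\tau_0,1)$ holds for some $n$: for $r\ge\rho$ by \eqref{eq:first}, and for $r\le\rho$ by the local convergence.

By induction, $P(t_n+jT,\tau_j,(1-\beta)^j)$ holds for all $j\ge0$, where $|\tau_j-\tau|\le C(1-\beta)^j$ for some $\tau\in\R$. We use Lemma~\ref{lem:trap} at the intermediate times, \eqref{eq:first} for $t\le t_n$, and the bound $Z(y)\le y/\mu$. This yields
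\[|\xi-\tau|\le Ce^{\mu r-\gamma t},\qquad\gamma=-T^{-1}\ln(1-\beta).\]
Since $\Phi_t$ is bounded, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:contr}]
Let $p=\min(p_+,-p_-)$. Choose $T\ge2$ and $L>R_0$ such that
\[C_1e^{-\mu cT}\le\frac14,\qquad\frac{p\,e^{\mu L}}{8\mu}\ge2C_1+2 .\]
We require $\beta\le e^{-\mu L}$. The constants below do not depend on $\beta$ or $\delta$. Write $y=\beta\delta e^{\mu r}$. By Lemma~\ref{lem:trap},
\begin{equation}\label{eq:T}
-\delta-C_1\beta\delta+p_-Z(y/4)\le\xi(t_0+T,\cdot)-\tau\le\delta+C_1\beta\delta+p_+Z(y/4).
\end{equation}

\paragraph{Step 1: a gain near the core.}
The same lemma gives $|\xi-\tau|\le\delta_1:=(1+C_2\beta)\delta$ in $[t_0,t_0+T]\times\Omega_{L+1}$, for some $C_2$. In this cylinder the functions
\[z^\pm=\pm\big(\Phi(\cdot+\tau\pm\delta_1,\cdot)-u\big)\]
are nonnegative and solve linear equations with bounded potentials. Their sum is at least $\delta/C$. By Harnack's inequality, one of them is at least $\delta/C'$ on all of $\{t_0+T\}\times\Omega_L$. The two cases are symmetric, so assume that it is $z^+$. Then, for some constant $\alpha>0$,
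\begin{equation}\label{eq:gain}
\xi(t_0+T,\cdot)-\tau\le(1+C_2\beta-\alpha)\delta\quad\text{in }\Omega_L .
\end{equation}
We now fix $\beta\le\alpha/(C_1+C_2+2)$, and set $\tau'=\tau-(C_1+1)\beta\delta$.

\paragraph{Step 2: the new bounds.}
The lower bound in $P(t_0+T,\tau',(1-\beta)\delta)$ follows at once from \eqref{eq:T}. Since $\beta\le1/2$, the upper bound will follow from
\[\xi(t_0+T,\cdot)-\tau\le\delta-(C_1+2)\beta\delta+p_+Z(y/2).\]
For $r\le L$ this is a consequence of \eqref{eq:gain}. For $r\ge L$, observe that $Z(y/2)-Z(y/4)$ increases with $y$ and is at least $y/(8\mu)$ when $y\le1$. Therefore
\[p_+\big(Z(y/2)-Z(y/4)\big)\ge\frac{p\,\beta\delta e^{\mu L}}{8\mu}\ge(2C_1+2)\beta\delta,\]
and we conclude with \eqref{eq:T}.
\end{proof}

\section{Uniqueness and further properties}\label{s:further}

\subsection{The alternative and uniqueness}

\begin{pro}[Growth rate in the absence of a wave]\label{pro:alt}
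If \eqref{eq:main} has no regular wave, then statement {\upshape(b)} of Theorem~\ref{th:alt} holds.
\end{pro}

\begin{proof}
By \eqref{eq:lamR} and Proposition~\ref{pro:limit}, we have $\limsup_{R\to+\infty}\lambda_R\le\omega_0$. By comparison, it is enough to consider the solution $u$ with $u(0,\cdot)=0$.

\paragraph{Step 1: bound from above.}
Fix $\lambda\in(\omega_0,\bar f)$, and $K$ with $\omega(K)>\lambda$. The function $w=\ell\theta+U_K(\lambda t-\ell\theta-Kr)$ is a subsolution for $r\ge\rho$, for some $\rho>R_0+1$. Let $\zeta(r)$ be smooth, equal to $0$ for $r\le R_0+1$ and to $1$ for $r\ge\rho$. For large $\bar\eta$, the function $\lambda t+\zeta(w-\lambda t)$ is a subsolution for the nonlinearity $F+\bar\eta1_{B_\rho}$, in every $\Omega_R$ with $R>\rho$.

Let $\lambda_R(\eta)$ be the growth rate for $F+\eta1_{B_\rho}$. By Lemma~\ref{lem:bounded} it is a uniform limit of continuous functions of $\eta\in[0,\bar\eta]$, so it is continuous. For large $R$ we have $\lambda_R(0)<\lambda\le\lambda_R(\bar\eta)$. Hence $\lambda_R(\eta_R)=\lambda$ for some $\eta_R\in[0,\bar\eta]$.

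We apply Proposition~\ref{pro:limit} with $R_0$ replaced by $\rho$. It gives a regular wave of frequency $\lambda$ for a nonlinearity $F+\eta1_{B_\rho}\ge F$. By Section~\ref{s:conv} and comparison, $\limsup u/t\le\lambda$ locally uniformly. We let $\lambda\downarrow\omega_0$.

\paragraph{Step 2: bound from below.}
Let $0<k\le1$ and $\omega_0<\lambda<\omega(k)$. Let $w$ be the subsolution of Lemma~\ref{lem:core}~ii), so that $|w-\lambda t-kr|\le C_k$. With $\varrho$ as in Lemma~\ref{lem:trap}, put $z=e^{C_0t+\varrho-L}$ for $L>0$. For some $C_0$ independent of $k$ and $L$, we have $z_t\ge\Delta z+\|F_u\|_\infty z$. So $w-z$ is a subsolution. At $t=0$ it is at most $kL+C_k$. Hence
\[u\ge w-z-kL-C_k-2\pi .\]
At time $t$ we choose $L=C_0t$. This gives $\liminf u/t\ge\omega_0-C_0k$ locally uniformly, and we let $k\to0$.
\end{proof}

\begin{pro}[Uniqueness]\label{pro:uniq}
If an Archimedean wave exists, then {\upshape(b)} fails. In that case all Archimedean waves are regular and are time translates of one another.
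\end{pro}

\begin{proof}
Let $\tilde\Phi$ be an Archimedean wave, with frequency $\tilde\lambda>\omega_0$. Since $\tilde\Phi(0,\cdot)$ is bounded from above, solutions with bounded data satisfy $\liminf u/t\ge\tilde\lambda$. So (b) fails, and Proposition~\ref{pro:alt} provides a regular wave $\Phi$.

The datum $\tilde\Phi(0,\cdot)$ satisfies \eqref{eq:data} with $k'=0$. By Section~\ref{s:conv}, $\tilde\Phi-\Phi(\cdot+\tau,\cdot)$ tends to zero locally as $t\to+\infty$, for some $\tau$. The two frequencies are thus equal. The difference is then periodic in time, so it vanishes.
\end{proof}

Theorems~\ref{th:conv} and~\ref{th:liou} are now proved for every Archimedean wave.

\subsection{Rigid rotation and truncation}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Uniqueness, i) and ii) follow from Propositions~\ref{pro:uniq} and~\ref{pro:asym}.

Under the assumptions of iii), $\Phi(t,r,\theta+\alpha)-\ell\alpha$ is an Archimedean wave for every $\alpha\in\R$. So it equals $\Phi(t+\tau(\alpha),r,\theta)$. The function $\tau$ is continuous and additive, and $\tau(2\pi)=-2\pi\ell/\lambda$. Hence $\tau(\alpha)=-\ell\alpha/\lambda$. This means that $\Phi-\ell\theta$ depends only on $r$ and $\lambda t-\ell\theta$, which gives iii).

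For iv), note that $\Phi_r<0$ for large $r$ by \eqref{eq:reg2}. So $\Phi$ is a subsolution in $\Omega_R$, and $\lambda\le\lambda_R$. Next, take $p_+=3k/(2\lambda)$ and
\[\sigma=C_0yt+p_+Z(ye^{\mu\varrho}),\qquad y=He^{-\mu R}.\]
The computation of Lemma~\ref{lem:trap} shows that $W=W[\sigma]$ is a supersolution, for a large $C_0$ independent of $y$. At $r=R$ we have $\sigma_r=p_+H/(1+H)$ and $\sigma_{rr}=O(1/H)$. Thus
\[W_r=U'(\psi_r+\psi_t\sigma_r)+O(1/H)>0\quad\text{at } r=R,\]
if we fix $H$ large and then take $R$ large. Comparison in $\Omega_R$ gives $\lambda_R\le\lambda(1+C_0He^{-\mu R})$.
\end{proof}

\subsection{Oscillatory media}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
The alternative is contained in Propositions~\ref{pro:alt} and~\ref{pro:uniq}. It remains to treat the two examples.

\paragraph{Case 1: $\min f=0$.}
Replacing $F$ by $F+\eps$ does not decrease $\lambda_R$. So $\lambda_R\ge\underline\lambda$ for large $R$, with $\underline\lambda>0$ independent of $\eps$. On the other hand, the number $\omega_0$ associated with $f+\eps$ tends to $0$ with $\eps$. For small $\eps$, the upper bound in \eqref{eq:lamR} for $F+\eps$ and Proposition~\ref{pro:limit} give (a).

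\paragraph{Case 2: $\min f>0$ and $\Omega=\{r>a\}$.}
Let $U_0$ solve $\omega_0U_0'=f(U_0)$. Then $U_0(s+2\pi)=U_0(s)+2\pi$, and $h=\ln U_0'$ is periodic. Set
\[s=\omega_0t-\ell\theta-\ln r-\frac1r,\qquad\varphi=s+\frac{|\nabla s|^2}{\omega_0}h(s),\qquad w=\ell\theta+U_0(\varphi).\]
We have
\[\cN[w]=U_0'(\varphi)\big(\varphi_t-\omega_0-\Delta\varphi-h'(\varphi)|\nabla\varphi|^2\big).\]
Since $|\nabla s|^2$ is a polynomial in $1/r$ which is $O(r^{-2})$, we find
\begin{gather*}
\varphi_t-\omega_0=|\nabla s|^2h'(s),\qquad\Delta\varphi=-r^{-3}+O(r^{-4}),\\
h'(\varphi)|\nabla\varphi|^2=|\nabla s|^2h'(s)+O(r^{-4}),\qquad\varphi_r=-r^{-1}+O(r^{-2}).
\end{gather*}
For large $a$, it follows that $\cN[w]>0$ in $\Omega$ and $\partial_\nu w=-w_r>0$ on $\partial\Omega$. So $w$ is a supersolution, and $w=\omega_0t-\ln r+O(1)$.

An Archimedean wave would lie below $w+2\pi j$ at $t=0$ for some integer $j$, and hence for all $t\ge0$. Its frequency would be at most $\omega_0$, which is impossible. So (b) holds.
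\end{proof}

\appendix
\section{Appendix}

We collect the classical facts used above; see \cite{GT,LSU,Li}.

\paragraph{Regularity.}
Solutions of \eqref{eq:main} are locally in the parabolic Sobolev spaces $W^{1,2}_p$ up to the boundary, for all finite $p$. The same holds for $u_t$, as one sees from difference quotients. Locally bounded families of entire solutions are therefore relatively compact in $C^1_{\rm loc}$, and in $C^\infty_{\rm loc}$ where $r>R_0$.

\paragraph{Comparison principle.}
Sub- and supersolutions are locally Lipschitz. They satisfy the corresponding inequalities, including the boundary one, in the weak sense. A maximum of finitely many subsolutions is a subsolution, and a minimum of finitely many supersolutions is a supersolution. Suppose that a subsolution lies below a supersolution at some time, and that both grow at most exponentially in $x$, locally uniformly in $t$. Then the order persists at later times.

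\paragraph{Strong maximum principle and Hopf lemma.}
Let $z\ge0$ satisfy $z_t\ge\Delta z+c(t,x)z$ in a smooth connected domain, with $c$ bounded. Suppose that $z$ vanishes at time $t_0$, either at an interior point or at a boundary point near which $\partial_\nu z\ge0$. Then $z=0$ for $t\le t_0$. Together with the comparison principle, this shows that two ordered entire solutions of at most linear growth which touch are equal.

\paragraph{Harnack inequalities.}
Let $L>R_0$ and $T>1$. Let $z\ge0$ solve $z_t=\Delta z+c(t,x)z$ in $(0,T]\times\Omega_{L+1}$, with $|c|\le c_0$ and $\partial_\nu z=0$ on $\partial\Omega$. Then
\[\sup_{\Omega_L}z(1,\cdot)\le C(\Omega,L,T,c_0)\inf_{\Omega_L}z(T,\cdot).\]
If $z(x)\ge0$ satisfies $|\Delta z|\le c_0$ in $\Omega_{L+1}$ and the same boundary condition, then
\[\sup_{\Omega_L}z\le C(\Omega,L)\big(\inf_{\Omega_L}z+c_0\big).\]

\end{document}
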